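\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Em}{\mathcal E}
\newcommand{\dk}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{\operatorname{Gen}}

\title{The codimension rule for traces of multifractal functions\\ on every non-degenerate submanifold}
\author{Claude}
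\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the traces of a prevalent function of a Besov space $B^\xi_{\infty,q}$ in an arbitrary Gibbs environment on \emph{every} non-degenerate submanifold, for instance on every analytic curve that does not lie in a hyperplane with an integer normal. On an explicit interval of exponents, the singularity spectrum of the trace equals that of the function minus the codimension. Outside this interval we find the optimal lower and upper bounds, which show that the interval cannot be enlarged. The proof rests on two results about the doubling map of $\T^D$. The first gives the exact dimension of the set of generic points of any ergodic measure on any non-degenerate submanifold; it is a two-sided slicing theorem of Furstenberg type, in every codimension. The second is a formula for the entropy dimension of every linear projection of an ergodic measure.
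\end{abstract}

\section{Introduction}

A probe placed in a turbulent flow records the velocity along a curve. To recover from this record the multifractal description of the flow proposed by Frisch and Parisi \cite{FP}, one applies a rule advocated by Mandelbrot \cite{Man}: a level set of the regularity in $\R^D$ loses $D-d$ dimensions when it is cut by a set of dimension $d$. The slicing theorems of Marstrand and Mattila \cite{Mat}, and their multifractal counterparts \cite{Ols}, support this rule for a randomly placed plane. They give no information on a given plane, or on a given curve. Our aim is to decide on which sets, and for which exponents, the rule is correct.

The pointwise H\"older exponent $h_f(x)$ of a function $f$ is the supremum of the $a\ge0$ such that $|f(y)-P(y)|=O(|y-x|^a)$ near $x$ for some polynomial $P$. If $M\subset\R^D$ is a $C^\infty$ submanifold, the exponent $h_{f|M}(x)$ of the trace is computed in any chart. The singularity spectrum of the trace is
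\[
\sigma_{f|M}(h)=\dim_H\{x\in M: h_{f|M}(x)=h\},\qquad \dim_H\emptyset=-\infty,
\]
and $\sigma_f=\sigma_{f|\R^D}$. Submanifolds are non-empty, embedded and without boundary. Throughout, $1\le d<D$ and $c=D-d$.

Barral and Seuret \cite{BS} introduced Besov spaces whose typical elements have bell-shaped spectra, like those measured on data, and Rible \cite{Rib} studied their prevalent elements. Traces of prevalent functions on almost every horizontal subspace were described by Aubry, Maman and Seuret \cite{AMS} for the classical Besov spaces, and by Rible and Seuret \cite{RS} when the environment is a product $\mu\times\nu$ of Gibbs capacities. In \cite{RS} the spectrum of the trace is a translate of the spectrum of $\mu$, by an amount that depends on the subspace. So the codimension rule fails for these traces. We shall see that the cause is arithmetic: horizontal subspaces are rational.

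Let $Tx=2x$ on $\T^D=\R^D/\Z^D$ and $S_n\varphi=\sum_{i<n}\varphi\circ T^i$. Let $\Lambda_j$ be the set of dyadic cubes of side $2^{-j}$, and $\lambda_j(x)$ the one containing $x$. Logarithms are in base $2$.

\begin{defi}
A Gibbs capacity is a $\Z^D$-periodic non-decreasing set function $\xi$ on $\R^D$ such that, for some $C,s_1>0$ and some H\"older function $\varphi:\T^D\to\R$, one has $\xi(E)\le C|E|^{s_1}$ for all $E\subset[0,1]^D$ and
\begin{equation}\label{gibbs}
C^{-1}2^{-S_j\varphi(x)}\le\xi(\lambda_j(x))\le C\,2^{-S_j\varphi(x)}\qquad(x\in\R^D,\ j\ge0).
\end{equation}
\end{defi}

All powers of Gibbs measures are of this type, and so are the products of \cite{RS}. Let $\underline h_\xi(x)=\liminf_j S_j\varphi(x)/j$ be the lower local dimension, and $\sigma_\xi(h)=\dim_H\{\underline h_\xi=h\}$. The range of $\underline h_\xi$ is an interval $[h_{\min},h_{\max}]$, which we assume is not a point. On it $\sigma_\xi$ is continuous and strictly concave. It is analytic in the interior, where it reaches its maximum $D$ at a point $h_0$.

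Fix an integer $N>\max\varphi$ and an orthogonal basis of compactly supported $C^N$ wavelets $\psi^l(2^j\cdot-k)$ with $N$ vanishing moments. For $\lambda=2^{-j}(k+[0,1)^D)$ put $f_\lambda=\max_l|2^{Dj}\int f(x)\psi^l(2^jx-k)\,dx|$. Our questions are local, so we work with periodic functions.

\begin{defi}[\cite{BS}]
For $q\in[1,\infty]$, the space $B^\xi_{\infty,q}$ consists of the continuous $\Z^D$-periodic functions $f$ with
\[
\|f\|_\infty+\big\|\big(\sup\nolimits_{\lambda\in\Lambda_j}f_\lambda/\xi(\lambda)\big)_{j\ge0}\big\|_{\ell^q}<\infty .
\]
The Fr\'echet space $\widetilde B^\xi_{\infty,q}$ is the intersection, over small $\eps>0$, of the spaces obtained on replacing $\xi(\lambda)$ by $2^{j\eps}\xi(\lambda)$.
\end{defi}

A Borel subset of such a space is \emph{shy} if all its translates are null for one compactly supported probability measure. A set is \emph{prevalent} if its complement is contained in a shy set \cite{HSY}.

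We now describe the submanifolds. A linear subspace of $\R^D$ is \emph{rational} if it is spanned by integer vectors.

\begin{defi}\label{def:nd}
A subspace $V$ is $c$-irrational if $\dim(V+W)\ge\dim V+\min(c,\dim W)$ for every rational subspace $W$. If moreover $\dim V=D-c$, it is totally irrational.

A $C^1$ submanifold $M$ of codimension $c$ is non-degenerate if there are countably many $C^1$ submanifolds $M_i\subset M$, of any dimensions, such that each $x\in M$ lies in some $M_i$ with $T_xM_i$ $c$-irrational.
\end{defi}

The following are non-degenerate (Section \ref{sec:nd}):
\begin{itemize}[noitemsep]
\item every connected analytic curve that is not contained in a hyperplane $\{k\cdot x=a\}$ with $k\in\Z^D\setminus\{0\}$;
\item every translate of a totally irrational subspace;
\item every smooth hypersurface with definite second fundamental form, such as a sphere.
\end{itemize}

The spectrum predicted by the codimension rule is
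\[
\underline\sigma_c(h)=\begin{cases}\sigma_\xi(h)-c&\text{if }\sigma_\xi(h)\ge c,\\-\infty&\text{otherwise.}\end{cases}
\]
Let $\overline\sigma_c$ be the least concave majorant of $(\sigma_\xi-c)_+$ on $[h_{\min},h_{\max}]$, extended by $-\infty$. It is easy to draw. If $\sigma_\xi(h_{\min})\ge c$, put $h_-=h_{\min}$. Otherwise let $h_-$ be the point where the tangent from $(h_{\min},0)$ touches the graph of $\sigma_\xi-c$. Define $h_+$ symmetrically. Then $h_-<h_0<h_+$, and $\overline\sigma_c$ equals $\sigma_\xi-c$ on $[h_-,h_+]$ and follows the two tangents outside.

\begin{theo}\label{th:main}
Let $\xi$ be a Gibbs capacity and $q\in[1,\infty]$. A prevalent function $f$ of $B^\xi_{\infty,q}$, or of $\widetilde B^\xi_{\infty,q}$, satisfies $\sigma_f=\sigma_\xi$ and has the following properties, simultaneously for all $c$ and all non-degenerate $C^\infty$ submanifolds $M$ of codimension $c$.
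\begin{enumerate}[label=(\roman*)]
\item One has $\underline\sigma_c\le\sigma_{f|M}\le\overline\sigma_c$. In particular,
\[
\sigma_{f|M}(h)=\sigma_f(h)-c\qquad\text{for every }h\in[h_-,h_+].
\]
\item The lower bound is optimal: $\sigma_{f|M+a}=\underline\sigma_c$ for Lebesgue-almost every $a\in\R^D$.
\item The upper bound is optimal: there is a totally irrational subspace $V$ of codimension $c$, independent of $\xi$ and $f$, such that $\sup_{a}\sigma_{f|V+a}(h)=\overline\sigma_c(h)$ for every $h$.
\end{enumerate}
\end{theo}

Thus a single non-degenerate curve, wherever it is placed, gives the top of the spectrum of $f$ exactly, and it never underestimates the part where $\sigma_f\ge c$. In every environment, $[h_-,h_+]$ is exactly the set of exponents in $[h_{\min},h_{\max}]$ at which all non-degenerate submanifolds of codimension $c$ give the same answer.

For analytic curves the hypothesis is also necessary. If a curve lies in $\{k\cdot x=a\}$ and $\varphi(x)=2+\cos(2\pi k\cdot x)$, then $\underline h_\xi$ is constant on the curve. By Proposition \ref{prop:transfer}, the trace of a prevalent function then has a single exponent.

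The substance of Theorem \ref{th:main} is a slicing theorem for the doubling map. Let $\M$ be the set of $T$-invariant probability measures on $\T^D$, $\M_e$ the ergodic ones, and $e(\rho)\in[0,D]$ the entropy of $\rho\in\M$. Put
\[
\Em_n(x)=\frac1n\sum_{i<n}\delta_{T^ix},\qquad\Gen(\rho)=\{x\in\R^D:\Em_n(x)\to\rho\}.
\]
For ergodic $\rho$, it is classical that $\dim_H\Gen(\rho)=e(\rho)$.

\begin{theo}\label{th:slice}
Let $M$ be a non-degenerate $C^1$ submanifold of codimension $c$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $\rho\in\M_e$, then $\dim_H(M\cap\Gen(\rho))\le(e(\rho)-c)_+$.
\item If $\rho\in\M$ and $e(\rho)\ge c$, then $M\cap\Gen(\rho)\neq\emptyset$ and $\dim_H(M\cap\Gen(\rho))\ge e(\rho)-c$.
\end{enumerate}
\end{theo}

Ergodicity is needed in (i), by Proposition \ref{prop:exc}. This is why two bounds appear in Theorem \ref{th:main}.

Upper bounds valid for all slices of an invariant set were conjectured by Furstenberg and proved by Shmerkin \cite{Shm} and Wu \cite{Wu}. Austin \cite{Aus} derived them from a projection theorem, and \cite{SU} contains recent extensions. Part (i) belongs to this family. For compact fractals no lower bound can hold on all slices, since many are empty. Part (ii) shows that for sets defined by statistics Marstrand's value is reached on \emph{every} slice, with no Diophantine condition. We are not aware of an earlier result of this kind, even for lines in the plane. Here is what it says about binary expansions.

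\begin{coro}\label{cor:digits}
Let $g_1,\dots,g_D$ be real-analytic functions on an open interval, no non-trivial integer combination of which is constant. Let $\mu_1,\dots,\mu_D$ be ergodic for the doubling map of $\T$, and $s=1-\sum_i(1-e(\mu_i))$. The set
\[
\{x: g_i(x)\in\Gen(\mu_i)\text{ for }i=1,\dots,D\}
\]
is non-empty and of dimension $s$ if $s\ge0$. It has dimension at most $0$ if $s<0$.
\end{coro}

For example, let two Bernoulli measures have entropies $e_1,e_2$ with $e_1+e_2\ge1$. The numbers $x$ that are generic for the first, while $x^2$ is generic for the second, form a set of dimension $e_1+e_2-1$. The same holds with $1/x$ or $\sqrt2\,x$ in place of $x^2$. The case $s=0$ includes normal numbers with a deterministic reciprocal, whose existence was asked about in \cite{BD}. Questions of that type are treated by other methods in \cite{Mn1,Mn2}.

Both parts of Theorem \ref{th:slice} use a projection theorem. Let $\pi_V$ be the orthogonal projection of $\R^D$ with \emph{kernel} $V$. For a random vector $Z$, let $[Z]_n=\lfloor2^nZ\rfloor$, taken coordinatewise, and let $H_n(Z)$ be the Shannon entropy of $[Z]_n$.

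\begin{theo}\label{th:proj}
Let $\rho\in\M_e$ and let $X\in[0,1)^D$ have law $\rho$. For every subspace $V$, the entropy dimension $e_\rho(V)=\lim_nH_n(\pi_VX)/n$ exists, and
\begin{equation}\label{eq:proj}
e_\rho(V)=\min_{W\text{ rational}}\big(e_\rho(W)+\dim(V+W)-\dim V\big).
\end{equation}
In particular $e_\rho(V)\ge\min(c,e(\rho))$ if $V$ is $c$-irrational, with equality if $V$ is totally irrational of codimension $c$.
\end{theo}

For $D=2$ this follows from the theorem of Jordan and Rapaport \cite{JR}, which extends Hochman's \cite{H1} to ergodic measures; see \cite{Alg} for the rational directions. Projections of Bernoulli measures onto lines are self-similar measures on $\R$, which are covered by \cite{Rap} and by the recent solution of the exact overlaps conjecture \cite{KK,OAI}. For a curve in $\R^3$ we need projections of rank two, where the results of \cite{H2} leave open an alternative involving saturated subspaces. We also need them for general ergodic measures. Our proof follows Hochman's strategy but is self-contained.

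Section \ref{sec:prelim} collects preliminary facts, and Theorem \ref{th:proj} is proved in Section \ref{sec:proj}. The upper bounds are obtained in Section \ref{sec:up}. Section \ref{sec:low} contains the lower bound. There, Theorem \ref{th:proj} provides a subexponential proportion of good translates of a plane, concentration of measure turns it into a proportion close to one, and a Markov chain on the set of translates removes the remaining exceptions. In Section \ref{sec:prev} we pass from capacities to functions and prove Theorem \ref{th:main}.

\section{Capacities, submanifolds and entropy}\label{sec:prelim}

\subsection{Invariant measures and Gibbs capacities}

Let $\dk(\rho,\rho')$ be the supremum of $\int g\,d\rho-\int g\,d\rho'$ over the $1$-Lipschitz functions $g$ on $\T^D$. This distance induces the weak topology, is convex, and is at most $\sqrt D$. If $\mathbf v$ is a coordinate unit vector and $i\ge0$, summing a geometric series gives
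\begin{align}
\dk(\Em_n(x),\Em_n(y))&\le2^n|x-y|/n,\label{near}\\
\dk(\Em_n(x),\Em_n(x\pm2^{-i}\mathbf v))&\le1/n.\label{digit}
\end{align}
For \eqref{digit}, note that the two orbits coincide from time $i$ on. Similarly, if $\phi$ is H\"older,
\begin{equation}\label{dist}
|S_n\phi(x)-S_n\phi(y)|\le C(\phi,R)\quad\text{whenever }|x-y|\le R2^{-n}.
\end{equation}

We use the following classical facts. The entropy is affine and upper semicontinuous on $\M$, and it is the average of the entropies of the ergodic components \cite{Wal}. Measures carried by periodic orbits are dense in $\M$ \cite{Sig}. Every $\rho\in\M$ is a limit of ergodic measures whose entropies tend to $e(\rho)$ \cite{EKW}.

Let $\xi$ be a Gibbs capacity and $s_2=\max\varphi$. By \eqref{gibbs} and \eqref{dist}, neighbouring cubes of one generation have comparable capacities, and
\begin{equation}\label{ratio}
C^{-1}2^{-s_2n}\le\xi(\lambda_{j+n}(x))/\xi(\lambda_j(x))\le C2^{-s_1n}.
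\end{equation}
Let $\tau(r)=\lim_j-\frac1j\log\sum\xi(\lambda)^r$, the sum being over the cubes of $\Lambda_j$ in $[0,1)^D$. The multifractal formalism for Gibbs measures and Birkhoff averages \cite{PW,FFW} states that, for $h\in[h_{\min},h_{\max}]=\{\int\varphi\,d\rho:\rho\in\M\}$,
\begin{equation}\label{formalism}
\sigma_\xi(h)=\inf_{r\in\R}(rh-\tau(r))=\max\Big\{e(\rho):\rho\in\M,\ \int\varphi\,d\rho=h\Big\}.
\end{equation}

\subsection{Non-degenerate submanifolds}\label{sec:nd}

We check the examples of the introduction. Translates of totally irrational subspaces need no comment. A line is totally irrational when it lies in no rational hyperplane. On an analytic curve as above, the tangent is orthogonal to a given $k\in\Z^D\setminus\{0\}$ only on a discrete set. Since $\{0\}$ is $c$-irrational, we may take for the $M_i$ the curve itself and countably many points.

A subspace is $1$-irrational when it contains no non-zero integer vector. Let $M$ be a hypersurface with definite second fundamental form $\mathrm{II}$. Its Gauss map is a local diffeomorphism, so for rational $W$ the set $M_W=\{x\in M:W\subset T_xM\}$ is empty or a submanifold. Its tangent space at $x$ is the $\mathrm{II}$-orthogonal of $W$ in $T_xM$, which meets $W$ trivially. If $W$ is the largest rational subspace of $T_xM$, it follows that $T_xM_W$ is $1$-irrational.

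Permuting the coordinates affects none of our statements. A submanifold of dimension $r$ will therefore be written locally as a graph $\gamma(u)=(u,g(u))$, $u\in\R^r$, and a subspace as the range of a linear map $Lu=(u,Au)$. Let $Q\subset\R^r$ be a dyadic cube of generation $n$ with lower corner $u_Q$. For $k\in\{0,\dots,2^m-1\}^r$, let $Q_k$ be its subcube of generation $n+m$ with corner $u_Q+2^{-n-m}k$. If $\|D\gamma-L\|\le2^{-m}$ on $\overline Q$, then
\begin{equation}\label{linear}
2^n\gamma(u)=2^n\gamma(u_Q)+2^{-m}Lk+O(2^{-m})\qquad(u\in\overline{Q_k}),
\end{equation}
with a constant depending only on $L$.

\subsection{Entropy}

We write $H_n(\mu)=H_n(Z)$ when $Z$ has law $\mu$, and $I$ for mutual information. In this subsection and in Section \ref{sec:proj}, the constants $C$ and $O(1)$ depend only on $D$. One has $0\le H_{n+1}-H_n\le D$. An integer vector with bounded second moment has bounded entropy, so
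\begin{equation}\label{close}
H([Z]_n\mid[Z']_n)=O(1)\quad\text{if }\E|Z-Z'-z|^2=O(4^{-n})\text{ for some constant }z.
\end{equation}
In particular translations change $H_n$ by $O(1)$, and $H_n(\theta*\mu)\ge H_n(\mu)-C$ by concavity.

Let $G$ be an independent standard Gaussian vector in $\R^D$. The capacity bound for the Gaussian channel \cite{CT} gives $I(Z;Z+rG)\le\E|Z-z|^2/r^2$ for any constant $z$. Applying it conditionally on $[Z]_n$ gives $I(Z;Z+2^{-n}G)\le H_n(Z)+C$. Conversely, $I(Z;Z+2^{-n}G)\ge H_n(Z)-C$ by \eqref{close}. By the chain rule, for independent bounded $Y$ and $Z$,
\begin{equation}\label{gauss}
I(Y;Y+Z+2^{-n}G)=H_n(Y+Z)-H_n(Z)+O(1).
\end{equation}

\section{Projections of invariant measures}\label{sec:proj}

Fix $\rho\in\M_e$ and write $e(V)=e_\rho(V)$. Extend the binary digits $\omega_i\in\{0,1\}^D$ of $X$ to a stationary ergodic sequence $(\omega_i)_{i\in\Z}$, on a complete probability space. Put
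\[
\F_n=\sigma(\omega_i:i\le n),\qquad K_n=[X]_n,\qquad X_n=2^nX-K_n=\sum_{i\ge1}2^{-i}\omega_{n+i}.
\]
Let $\eta_n$ be the conditional law of $X_n$ given $\F_n$. The sequence $(\eta_n)$ is stationary and ergodic. Since $H(K_n)=ne(\rho)+o(n)$ and $H(K_n\mid\F_0)=H(K_n\mid X_n)=ne(\rho)$,
\begin{equation}\label{indep}
I(K_n;\F_0)=o(n),\qquad I(K_n;X_n)=o(n).
\end{equation}

\subsection{Semicontinuity}

Denote by $H^0$ entropies computed under $\P(\cdot\mid\F_0)$. Given $\F_i$, the vector $[\pi_VX]_i$ takes at most $C$ values, and $2^iX$ is a translate of a vector of law $\eta_i$. Hence, for all subspaces $U$ and $V$,
\begin{equation}\label{local}
H^0([\pi_UX]_{i+l}\mid[\pi_VX]_i)\ge\E[H_l(\pi_U\eta_i)\mid\F_0]-C.
\end{equation}
The next lemma is an instance of the local entropy averages of \cite{HS}.

\begin{lemme}\label{lem:lsc}
\begin{enumerate}[label=(\alph*),noitemsep]
\item The limit $e(U)$ exists and equals $\lim_n\E H_n(\pi_U\eta_0)/n$.
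\item If $U_n\to U$ along a sequence of integers $n$, then $\liminf H_n(\pi_{U_n}X)/n\ge e(U)$ along that sequence. Moreover $e$ is lower semicontinuous.
\item If $e\ge a$ on a compact set $\mathcal U$ of subspaces, then $\E\sup_{U\in\mathcal U}(an-H_n(\pi_U\eta_0))_+=o(n)$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $a_n(U)=\E H_n(\pi_U\eta_0)$. By \eqref{local} the sequence $a_n(U)-C$ is superadditive. Also $0\le H_n(\pi_UX)-a_n(U)\le I(K_n;\F_0)+C$. With \eqref{indep}, this proves (a).

Fix $l$, and let $\|\pi_{U'}-\pi_U\|<2^{-l}$. Then $H_l(\pi_{U'}\eta_i)\ge H_l(\pi_U\eta_i)-C$. Apply \eqref{local} with both subspaces equal to $U'$ and sum over $i<n$:
\[
\frac1nH_n(\pi_{U'}\eta_0)\ge\E\Big[\frac1{nl}\sum_{i<n}H_l(\pi_U\eta_i)\Bigm|\F_0\Big]-\frac Cl-\frac{Dl}n .
\]
The right side does not depend on $U'$. By the ergodic theorem it converges in $L^1$ to $(a_l(U)-C)/l$, which is close to $e(U)$ for large $l$. Taking expectations gives (b). Covering $\mathcal U$ by finitely many such neighbourhoods gives (c).
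\end{proof}

If $V\subset U$, then
\begin{equation}\label{mono}
e(U)\le e(V)\le e(U)+\dim U-\dim V.
\end{equation}
Call $V\ne\R^D$ \emph{unsaturated} if $e(U)>e(V)-1$ for all $U\supset V$ with $\dim U=\dim V+1$.

\subsection{Growth of entropy}

The following lemma replaces Hochman's inverse theorem \cite{H1,H2}. Its proof combines the Kaimanovich--Vershik inequality \cite{KV} with a decomposition into two-point measures, an idea taken from Varj\'u \cite{Var}.

\begin{lemme}\label{lem:growth}
Let $V$ be unsaturated, $\mu=\pi_V\eta_0$ and $\eps>0$. There is $\delta>0$ such that, for each large $m$, the following holds with probability at least $1-\eps$. If $\theta$ is a probability measure on $V^\perp$, carried by a unit cube, and $H_m(\theta)\ge\eps m$, then
\[
H_m(\theta*\mu)\ge H_m(\mu)+\delta m.
\]
\end{lemme}

\begin{proof}
We choose integers $j$, then $l$, then $m$, each large in terms of what precedes.

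\underline{Step 1: most scales of $\mu$ are unsaturated.} Let $\mathcal U$ be the compact set of the $U\supset V$ of dimension $\dim V+1$. By semicontinuity, $e\ge e(V)-1+\kappa$ on $\mathcal U$ for some $\kappa>0$. Let $Z=\pi_VX$, so that $\pi_UZ=\pi_UX$ for $U\in\mathcal U$. For $i\ge l$ put
\[
A_i=H^0([Z]_i\mid[Z]_{i-l}),\qquad A'_i=\inf_{U\in\mathcal U}H^0([\pi_UZ]_i\mid[Z]_{i-l}).
\]
By \eqref{local} and Lemma \ref{lem:lsc}(c), uniformly in $i$,
\[
\E\big(le(V)-A_i\big)_+=o(l),\qquad\E\big(l(e(V)-1+\kappa)-A_i'\big)_+=o(l).
\]
The sum of the $A_i=H_i(\mu)-H_{i-l}(\mu)$ telescopes, so $\frac1m\sum_{l\le i<m}\E A_i\to le(V)$. Therefore $\limsup_m\frac1m\sum_{l\le i<m}\E(A_i-le(V))_+=o(l)$.

Call $i$ \emph{good} if $i\ge l$ and $l+A_i'-A_i\ge\kappa l/2$. By Markov's inequality, with probability at least $1-\eps$, all but $\eps m/(4D)$ of the integers $0\le i<m$ are good. We fix such a $\mu$. From now on $Z$ has law $\mu$.

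\underline{Step 2: two-point measures.} Let $B$ be an independent fair bit and $\psi_v(r)=I(B;Bv+Z+rG)$. We claim that, if $i$ is good, $v\in V^\perp$ and $2^{-i-j}\le|v|\le\sqrt D2^{-i}$, then
\begin{equation}\label{twopoint}
\psi_v(2^{-i})-\psi_v(2^{2l-i})\ge4^{-l}/2.
\end{equation}
Let $\beta$ be the sum of $4^l$ independent fair bits, and $Z'=Z+\beta v$. The chain rule and data processing give $I(\beta;Z'+rG)\le4^l\psi_v(r)$. By \eqref{gauss},
\[
4^l\psi_v(2^{-i})\ge H_i(Z')-H_i(Z)-C.
\]
The variance of $\beta v$ is $O(4^{l-i})$, so $H([Z]_{i-l}\mid[Z']_i)\le C$ by \eqref{close}. For $U=V+\R v$ we have $\pi_UZ'=\pi_UZ$, so $H([\pi_UZ]_i\mid[Z']_i)\le C$. Hence
\[
H_i(Z')\ge H_{i-l}(Z)+H([\pi_UZ]_i\mid[Z]_{i-l})+H([Z']_i\mid Z)-C.
\]
Each value of $\beta$ has probability at most $2^{-l}$, and a cube of side $2^{-i}$ contains at most $C2^j$ points of a progression of step $v$. So $H([Z']_i\mid Z)\ge l-j-C$. Altogether
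\[
4^l\psi_v(2^{-i})\ge l+A_i'-A_i-j-C\ge1.
\]
On the other hand $\psi_v(2^{2l-i})\le I(B;Bv+2^{2l-i}G)\le D\,16^{-l}$. This proves \eqref{twopoint}.

\underline{Step 3: general measures.} Let $Y$ have law $\theta$ and be independent of $Z$. For a given $i$, let $Y'$ be a copy of $Y$ that is conditionally independent of it given $[Y]_i$. Put $p_i=\P(|Y-Y'|\ge2^{-i-j})$. Then
\[
H_{i+j}(Y)-H_i(Y)=H([Y]_{i+j}\mid Y')\le C+Djp_i.
\]
Summing over $i<m$, with $j\ge2C/\eps$, gives $\sum_{i<m}p_i\ge\eps m/(2D)-O(j)$. The good scales contribute at least $\eps m/(5D)$ to this sum.

Let $Z_r=Y+Z+rG$ and $\Psi(r)=I(Y;Z_r)$. For $R>r$, realise $Z_R$ by adding independent Gaussian noise to $Z_r$. The unordered pair $S=\{Y,Y'\}$ is conditionally independent of $(Z_r,Z_R)$ given $Y$, and $Y$ is uniform on $S$ given $S$. Thus
\[
\Psi(r)-\Psi(R)=I(Y,S;Z_r\mid Z_R)\ge I(Y;Z_r\mid Z_R,S)=\E\big[\psi_{Y'-Y}(r)-\psi_{Y'-Y}(R)\big],
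\]
and the last integrand is non-negative. By \eqref{twopoint}, $\Psi(2^{-i})-\Psi(2^{2l-i})\ge4^{-l}p_i/2$ for good $i$. Since $\Psi$ is non-negative and non-increasing, summing over $i$ gives
\[
2l\,\Psi(2^{-m})\ge4^{-l}\eps m/(10D).
\]
We conclude by \eqref{gauss}.
\end{proof}

\begin{lemme}\label{lem:fine}
If $V$ is unsaturated, then $H_{Dn}(\pi_VK_n)\le ne(V)+o(n)$.
\end{lemme}

\begin{proof}
Write $\pi=\pi_V$, $Y=\pi K_n$ and $Z=2^n\pi X=Y+\pi X_n$. Fix $\eps>0$, then a large $m$, and let $n\to\infty$. For $0\le i<Dn$, let $\mathcal G_i=\sigma([Y]_i,\omega_{n+1},\dots,\omega_{n+i})\subset\F_{n+i}$, and let $\theta_i$ be the conditional law of $2^iY$ given $\mathcal G_i$. Given $\mathcal G_i$, the vector $[Z]_i$ takes at most $C$ values. Hence
\begin{equation}\label{f1}
H_{i+m}(Z)-H_i(Z)\ge H([2^iY+\pi X_{n+i}]_m\mid\mathcal G_i)-C.
\end{equation}
At the cost of $O(1)$, we may replace $X_{n+i}$ here by its truncation $w$ to $m$ digits.

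Let $P$ and $P'$ be the conditional laws of $w$ given $\F_{n+i}$ and given $\omega_{n+1},\dots,\omega_{n+i}$ respectively. Their expected total variation distance $\alpha_i$ does not depend on $n$, and $\alpha_i\to0$ by martingale convergence. The conditional law of $(2^iY,w)$ given $\mathcal G_i$ is $\E[\delta_{2^iY}\otimes P\mid\mathcal G_i]$. Its expected distance to $\theta_i\otimes P'$ is at most $\alpha_i$, so its expected distance to $\theta_i\otimes P$ is at most $2\alpha_i$. Given $\mathcal G_i$, the vector $[2^iY+\pi w]_m$ takes at most $C2^{Dm}$ values under either law. By uniform continuity of entropy on a finite set, \eqref{f1} yields
\[
H_{i+m}(Z)-H_i(Z)\ge\E H_m(\theta_i*\pi\eta_{n+i})-C\qquad(i\ge i_0(m)).
\]

Now let $i$ be uniform in $\{0,\dots,Dn-1\}$, and include this average in $\P$ and $\E$. Since $H_i(Z)=H_{n+i}(\pi X)$, the mean of the left side tends to $me(V)$. By Lemma \ref{lem:lsc}(a), the variable
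\[
\Delta=H_m(\theta_i*\pi\eta_{n+i})-H_m(\pi\eta_{n+i})\ge-C
\]
satisfies $\limsup_n\E\Delta\le o(m)$. With $\delta$ given by Lemma \ref{lem:growth}, we get $\P(\Delta\ge\delta m)\le\eps$ for large $m$ and $n$. That lemma then gives $\P(H_m(\theta_i)\ge\eps m)\le2\eps$, whence $\E H_m(\theta_i)\le C\eps m$.

For each $i$, the expectation of $H_m(\theta_i)$ is $H([Y]_{i+m}\mid\mathcal G_i)\ge H([Y]_{i+m}\mid[Y]_i,X_n)$. Summing over $i$,
\[
H([Y]_{Dn}\mid X_n)\le H_m(Y)+C\eps n.
\]
Finally $H_m(Y)=H_n(\pi X)+O(m)=ne(V)+o(n)$, and removing the conditioning on $X_n$ costs $o(n)$ by \eqref{indep}.
\end{proof}

\subsection{Proof of Theorem \ref{th:proj}}

No separation is available for a general $V$. Following an idea of Rapaport \cite{Rap}, we use approximate overlaps to produce nearby subspaces with exact overlaps, and then apply semicontinuity.

\begin{lemme}\label{lem:down}
If $V$ is unsaturated and not rational, there is $V'\subsetneq V$ with $e(V')=e(V)$.
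\end{lemme}

\begin{proof}
Let $W_n$ be the span of the $k\in\Z^D$ with $\|k\|_\infty\le2^n$ and $|\pi_Vk|\le\sqrt D2^{-Dn}$. Choose a basis of $W_n+W_{n+1}$ among the generators. One of its maximal minors is a non-zero integer. By Cramer's rule, a unit vector $v\in W_n+W_{n+1}$ has coordinates $O(2^{(D-1)n})$ in this basis, so $|\pi_Vv|=O(2^{-n})$. In particular $\dim(W_n+W_{n+1})\le\dim V$ for large $n$.

If $\dim W_n=\dim V$ for all large $n$, then $W_n$ is eventually constant and equal to $V$, which is impossible as $V$ is not rational. So $W_n\to V'\subsetneq V$ along a subsequence.

Two values of $K_n$ with the same $[\pi_VK_n]_{Dn}$ differ by an element of $W_n$. By Lemma \ref{lem:fine},
\[
H_n(\pi_{W_n}X)\le H(\pi_{W_n}K_n)+C\le H_{Dn}(\pi_VK_n)+C\le ne(V)+o(n).
\]
Lemma \ref{lem:lsc}(b) gives $e(V')\le e(V)$, and \eqref{mono} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proj}]
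Let $\Phi(U)=e(U)+\dim(U+V)-\dim V$. By \eqref{mono}, $\Phi(U)\ge e(V)=\Phi(V)$ for every $U$. From a subspace $U$ that is not rational, one of two moves is possible:
\begin{itemize}[noitemsep]
\item if $U$ is unsaturated, pass to $U'\subsetneq U$ with $e(U')=e(U)$;
\item otherwise, pass to $U'\supset U$ with $\dim U'=\dim U+1$ and $e(U')=e(U)-1$.
\end{itemize}
Neither move increases $\Phi$. Each lowers the non-negative quantity $e(U)+\frac12\dim U$ by at least $\frac12$. Starting from $V$, we therefore reach a rational $W$ with $\Phi(W)\le e(V)$. This proves \eqref{eq:proj}.

If $V$ is $c$-irrational and $W$ is rational, then $\Phi(W)\ge\min(c,e(W)+\dim W)\ge\min(c,e(\rho))$ by \eqref{mono}. If $\dim V=D-c$, the reverse inequality also follows from \eqref{mono}.
\end{proof}

We shall use two immediate extensions. First, $X$ may be any bounded random vector whose law modulo $\Z^D$ is $\rho$, because $\lfloor X\rfloor$ has finite entropy. Second, $\rho$ need only be invariant and ergodic under some $T^m$, with $e(\rho)$ read as $\lim H_n(X)/n$. Indeed $\frac1m\sum_{i<m}T^i\rho\in\M_e$, and replacing $X$ by $2^iX$, with $i$ uniform in $\{0,\dots,m-1\}$, changes all the $H_n(\pi_VX)$ by a bounded amount.

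\section{Upper bound for the dimension of slices}\label{sec:up}

For a H\"older function $\phi$ on $\T^D$, put
\[
P_c(\phi)=\sup_{\rho\in\M_e}\Big((e(\rho)-c)_++\int\phi\,d\rho\Big).
\]
We pass from projections to slices as in \cite{Aus}, using Misiurewicz's proof of the variational principle \cite{Wal}.

\begin{lemme}\label{lem:press}
Let $V=L(\R^r)$ be $c$-irrational, with $Lu=(u,Au)$ and $r\ge0$, and let
\[
Z_n=\max_{y\in\R^D}\sum_{k\in\{0,\dots,2^n-1\}^r}2^{S_n\phi(y+2^{-n}Lk)}.
\]
Then $\limsup_n\frac1n\log Z_n\le P_c(\phi)$.
\end{lemme}

\begin{proof}
Take a maximising $y$, and choose $k$ at random with probability proportional to its term in the sum. Let $x=y+2^{-n}Lk$, and let $\omega_1,\omega_2,\dots$ be the digits of its fractional part. The word $\omega_1^n=(\omega_1,\dots,\omega_n)$ determines $k$, so
\[
\log Z_n=H(\omega_1^n)+\E S_n\phi(x).
\]
Let $\nu_n$ be the average over $0\le i<n$ of the laws of $(\omega_{i+1},\omega_{i+2},\dots)$. Along a subsequence realising the upper limit, $\nu_n$ converges to a shift-invariant measure $\nu$ on $(\{0,1\}^D)^{\N}$.

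Fix $m$ and put $\zeta(\omega_1^m)=[\pi_V\sum_{s\le m}2^{-s}\omega_s]_m$. The vector $\pi_Vx=\pi_Vy$ is not random. So, given $\lfloor x\rfloor$ and $\omega_1^i$, the variable $\zeta(\omega_{i+1}^{i+m})$ takes boundedly many values, and
\[
H(\omega_{i+1}^{i+m}\mid\lfloor x\rfloor,\omega_1^i)\le H\big(\omega_{i+1}^{i+m}\mid\zeta(\omega_{i+1}^{i+m})\big)+C.
\]
Average over $i<n$. The entropy of $\lfloor x\rfloor$ is bounded, and conditional entropy is a concave and continuous function of the joint law. Viewing $\phi$ as a function of the digits, we get
\[
\limsup_n\frac1n\log Z_n\le\frac{H_\nu(\omega_1^m)-H_\nu(\zeta)+C}m+\int\phi\,d\nu.
\]
By concavity, $H_\nu(\zeta)$ is at least the average of $H_{\nu'}(\zeta)$ over the ergodic components $\nu'$ of $\nu$. Each $\nu'$ projects to some $\rho\in\M_e$ with the same entropy, and $H_{\nu'}(\zeta)/m\to e_\rho(V)$. Letting $m\to\infty$ bounds the upper limit by an average of quantities $e(\rho)-e_\rho(V)+\int\phi\,d\rho$. Each is at most $P_c(\phi)$ by Theorem \ref{th:proj}.
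\end{proof}

\begin{prop}\label{prop:up}
If $M$ is non-degenerate of codimension $c$ and $a\in\R$, then
\[
\dim_H\Big\{x\in M:\limsup_n\frac{S_n\phi(x)}n\ge a\Big\}\le P_c(\phi)-a.
\]
\end{prop}

\begin{proof}
Fix $\eps>0$ and a point $x\in M_i$ such that $T_xM_i$ is $c$-irrational. It suffices to bound the dimension by $P_c(\phi)-a+2\eps$ in some neighbourhood of $x$ in $M_i$, since countably many such neighbourhoods cover $M$.

Write $M_i$ as a graph $\gamma$ near $x=\gamma(u_0)$, and let $L=D\gamma(u_0)$. For a dyadic cube $Q$ of generation $n$, let $w(Q)=\sup_Q2^{S_n\phi\circ\gamma}$. If $\|D\gamma-L\|\le2^{-m}$ on $\overline Q$, then \eqref{linear} and \eqref{dist} give
\[
\sum_kw(Q_k)\le C_1Z_m\,w(Q),
\]
where $C_1$ does not depend on $m$. Choose $m$ with $C_1Z_m\le2^{m(P_c(\phi)+\eps)}$. Then, for $n\in m\N$, the sum of the $w(Q)$ over the cubes of generation $n$ in a small neighbourhood of $u_0$ is $O(2^{n(P_c(\phi)+\eps)})$. So only $O(2^{n(P_c(\phi)-a+2\eps)})$ of them satisfy $w(Q)\ge2^{n(a-\eps)}$. The parameter of any point of our set lies in infinitely many such cubes, and the bound follows.
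\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slice}(i)]
Let $\phi(x)=-\Theta\,\dk(\Em_l(x),\rho)$, with $\Theta>0$ and $l\ge1$. This function is Lipschitz. By convexity, $\int\phi\,d\rho'\le-\Theta\,\dk(\rho',\rho)$ for all $\rho'\in\M$. By upper semicontinuity of the entropy, we can choose $\Theta$ so that $P_c(\phi)\le(e(\rho)-c)_++\eps$ for all $l$. Since $\rho$ is ergodic, $\int\phi\,d\rho\ge-\eps$ for large $l$. On $\Gen(\rho)$ one has $S_n\phi/n\to\int\phi\,d\rho$, so Proposition \ref{prop:up} applies with $a=-\eps$.
\end{proof}

\section{Lower bound for the dimension of slices}\label{sec:low}

Let $V=L(\R^d)$, $Lu=(u,Au)$, be totally irrational. Constants may now depend on $A$. For $\rho\in\M$ and $y\in\R^D$, put
\[
\K_m(y,\eps)=\big\{k\in\{0,\dots,2^m-1\}^d:\ \dk(\Em_m(y+2^{-m}Lk),\rho)\le\eps\big\}.
\]
The central statement of the paper is the following count, which is uniform in the translate.

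\begin{prop}\label{prop:key}
Let $\rho\in\M$ with $e(\rho)\ge c$, and let $\eps>0$. For all large $m$ and every $y\in\R^D$,
\[
\#\K_m(y,\eps)\ge2^{m(e(\rho)-c-\eps)}.
\]
\end{prop}

We may mix $\rho$ with a small multiple of Lebesgue measure, and then approximate it, weakly and in entropy, by an ergodic measure. So in the proof we assume that $\rho$ is ergodic and that
\[
\kappa:=e(\rho)-c-\eps>0.
\]

\subsection{Most translates}

For $j\in(\Z/2^m\Z)^c$ let $y_j=(0,2^{-m}j)\in\T^D$. Call $j$ \emph{good} if $\#\K_m(y_j,\eps)\ge2^{m\kappa}$, and \emph{bad} otherwise.

\begin{lemme}\label{lem:most}
The proportion $\beta_m$ of bad $j$ tends to $0$.
\end{lemme}

\begin{proof}
Let $X=(X',X'')\in[0,1)^d\times[0,1)^c$ have law $\rho$. Put $K=[X']_m$ and $J=[X''-AX']_m\bmod2^m$. Then $X$ is within $C2^{-m}$ of $y_J+2^{-m}LK$ in $\T^D$. The vector $X''-AX'$ is the image of $\pi_VX$ under a linear isomorphism, so $H(J)=mc+o(m)$ by Theorem \ref{th:proj}.

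By the theorems of Birkhoff and Shannon--McMillan, the event
\[
\Omega=\big\{\dk(\Em_m(X),\rho)\le\eps/4,\ \rho(\lambda_m(X))\le2^{-m(e(\rho)-\eps/2)}\big\}
\]
has probability tending to $1$. Each event $\Omega\cap\{K=k,J=j\}$ has probability at most $C2^{-m(e(\rho)-\eps/2)}$. For large $m$ it is empty unless $k\in\K_m(y_j,\eps/2)$, by \eqref{near}. Let $\mathcal R$ be the set of $j$ with $\#\K_m(y_j,\eps/2)\ge2^{m\kappa}$. Then
\[
\P(J\notin\mathcal R)\le o(1)+C\,2^{mc}\,2^{m\kappa}\,2^{-m(e(\rho)-\eps/2)}=o(1).
\]
Since $H(J)\le1+\log\#\mathcal R+mc\,\P(J\notin\mathcal R)$, we obtain $\#\mathcal R\ge2^{mc-o(m)}$.

Identify $j$ with its $mc$ binary digits, and let $F(j)$ be its Hamming distance to $\mathcal R$. For uniform $j$, the bounded differences inequality \cite{McD} gives $\P(F=0)\le\exp(-2(\E F)^2/(mc))$. Hence $\E F=o(m)$, and $F(j)\le\eps m/2$ for all but a vanishing proportion of the $j$. For such a $j$, and a nearest $j'\in\mathcal R$, \eqref{digit} gives $\K_m(y_{j'},\eps/2)\subset\K_m(y_j,\eps)$. So $j$ is good.
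\end{proof}

\subsection{All translates}

Zooming in on the plane $(0,t)+V$ at the position $2^{-m}k$ produces the plane $(0,2^mt+Ak)+V$. We let the position be random. Fix $m$, and define a Markov chain $(t_i)$ on $\T^c$ as follows. Given $t_{i-1}$:
\begin{itemize}[noitemsep]
\item take $w$ uniform in $[0,1)^c$, and put $j_i=\lfloor2^mt_{i-1}+w\rfloor\bmod2^m$;
\item take $k_i$ uniform in $\K_m(y_{j_i},\eps)$ if $j_i$ is good, and in $\{0,\dots,2^m-1\}^d$ otherwise;
\item put $t_i=2^mt_{i-1}+Ak_i$.
\end{itemize}
The randomisation by $w$ makes the law of $(j_i,k_i)$ continuous in $t_{i-1}$, so the chain is Feller. Since $\kappa\le d$, each value of $k_i$ has conditional probability at most $2^{-m\kappa}$ given the past.

The chain could a priori be trapped in the small set of bad translates. A second use of Theorem \ref{th:proj}, for a measure built from the chain itself, shows that it is not.

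\begin{lemme}\label{lem:stat}
If the law of $t_0$ is an ergodic stationary measure, then $H(j_1)\ge mc-3c$. Consequently
\[
\P(j_1\text{ is bad})\le\frac{3c+1}{\log(1/\beta_m)}.
\]
\end{lemme}

\begin{proof}
Represent $t_i$ in $[0,1)^c$, and let $x_i=(0,t_i)+L\sum_{s\ge1}2^{-ms}k_{i+s}$. Then $T^mx_i=x_{i+1}$ in $\T^D$. The process $(t_i,k_{i+1})$ is stationary and ergodic, so the law of $x_0$ modulo $\Z^D$ is invariant and ergodic under $T^m$. Let $e'=\lim H_n(x_0)/n$. Since $\pi_Vx_0=\pi_V(0,t_0)$, Theorem \ref{th:proj} gives
\[
\lim_nH_n(t_0)/n=\min(c,e').
\]
On the other hand,
\[
H_{sm}(x_0)=H([t_0]_{sm},k_1,\dots,k_s)+O(1)\ge H_{sm}(t_0)+sm\kappa-O(1).
\]
Thus $e'\ge\min(c,e')+\kappa$. This forces $e'>c$, so $H_n(t_0)/n\to c$.

We now return from the limit to the scale $2^{-m}$. Given $[t_0]_m$, the variable $j_1$ takes at most $2^c$ values. Given $j_1$, the variable $k_1$ is independent of $t_0$. Given $[t_0]_m$, $k_1$ and $[t_1]_n$, the variable $[t_0]_{m+n}$ takes at most $2^c$ values. Hence
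\[
H([t_0]_{m+n}\mid[t_0]_m)\le c+H([t_0]_{m+n}\mid[t_0]_m,j_1,k_1)\le2c+H_n(t_1).
\]
By stationarity $H_{sm}(t_0)\le s(H_m(t_0)+2c)$, so $H_m(t_0)\ge mc-2c$. As $j_1$ determines $[t_0]_m$ up to $2^c$ choices, $H(j_1)\ge mc-3c$. Finally, if $p=\P(j_1\text{ is bad})$, then $H(j_1)\le1+mc+p\log\beta_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:most}, we can fix $m\ge1/\eps$ so that the bound of Lemma \ref{lem:stat} is at most $\eps/4$. The function $b(t)=\P(j_1\text{ is bad}\mid t_0=t)$ is continuous. Its integral is at most $\eps/4$ for every ergodic stationary measure, hence for every stationary measure. For a Feller chain, every limit point as $s\to\infty$ of the averaged laws of $t_0,\dots,t_{s-1}$ is stationary, even when the starting point varies with $s$. Therefore, for all large $s$ and \emph{every} starting point $t$,
\[
\frac1s\sum_{i<s}\E\, b(t_i)\le\eps/2.
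\]
So with probability at least $1/2$, at most $\eps s$ of $j_1,\dots,j_s$ are bad.

On this event let $k=\sum_{i=1}^s2^{m(s-i)}k_i$ and $x=(0,t)+2^{-ms}Lk$. For each $i$, the point $T^{m(i-1)}x$ is within $C2^{-m}$ of $y_{j_i}+2^{-m}Lk_i$. By \eqref{near} and convexity, $\dk(\Em_{ms}(x),\rho)\le C\eps$. Each value of $k$ has probability at most $2^{-ms\kappa}$. Hence
\begin{equation}\label{allt}
\#\K_{ms}((0,t),C\eps)\ge\tfrac12\,2^{ms\kappa}\qquad\text{for all }t\in\T^c\text{ and all large }s.
\end{equation}

Now let $y$ be arbitrary, let $n$ be large and put $s=\lfloor(n-1)/m\rfloor$. Choose $k_0\in\{0,\dots,2^{n-1}\}^d$ so that $2(y+2^{-n}Lk_0)$ is within $C2^{-n}$ of some point $(0,t)$ of $\T^D$. By \eqref{near}, the injective map $k\mapsto k_0+2^{n-1-ms}k$ sends the set in \eqref{allt} into $\K_n(y,C\eps+O(m/n))$. As $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Curved submanifolds}

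\begin{proof}[Proof of Theorem \ref{th:slice}(ii)]
Write a piece of $M$ as a graph $\gamma$ over a neighbourhood of a closed dyadic cube $Q^0\subset\R^d$. Let $Q\subset Q^0$ be a dyadic cube of generation $n$. Call a pair of positive integers $(p,m)$ \emph{admissible} for $Q$ if $p\le m\le n/p$ and at least $2^{m(e(\rho)-c-1/p)}$ of its subcubes $Q_k$ of generation $n+m$ satisfy
\begin{equation}\label{adm}
\dk(\Em_m(2^n\gamma(u)),\rho)\le1/p\qquad\text{for all }u\in\overline{Q_k}.
\end{equation}
Suppose that $T_{\gamma(u)}M$ is totally irrational. By Proposition \ref{prop:key}, \eqref{linear} and \eqref{near}, for every $p$ there is $m$ such that $(p,m)$ is admissible for all small enough $Q$ with $u\in\overline Q$.

We build a random nested sequence of cubes, starting from $Q^0$. From $Q$ we make two choices.
\begin{enumerate}[noitemsep]
\item If $Q$ has admissible pairs, fix one with $p$ maximal, and choose $Q'$ uniformly among the $Q_k$ satisfying \eqref{adm}. Otherwise let $Q'=Q$.
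\item Choose the next cube uniformly among the $4^d$ subcubes of $Q'$ lying two generations lower.
\end{enumerate}
Let $u$ be the limit point and $\nu$ its law.

Let $F$ be a compact subset of a $C^1$ submanifold of $\R^d$ of dimension less than $d$. If $Q'$ is small, $F\cap\overline{Q'}$ lies in a slab whose width is less than half the side of $Q'$. Such a slab misses one of the $4^d$ closed subcubes. The second choice therefore ensures that $\nu(F)=0$. By Definition \ref{def:nd}, $T_{\gamma(u)}M$ is almost surely totally irrational. Also $\nu$ vanishes on the faces of dyadic cubes, so the mass of a cube of the construction is the probability that it is chosen.

Hence $p\to\infty$ almost surely along the construction, so that $m\to\infty$ and $m/n\to0$. By \eqref{adm}, $\gamma(u)\in\Gen(\rho)$. At each step with an admissible pair, the mass is divided by at least $2^{m(e(\rho)-c-1/p)}$ and the generation increases by $m+2$. Thus
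\[
\liminf_n-\frac1n\log\nu(\lambda_n(u))\ge e(\rho)-c\qquad\text{for $\nu$-almost every }u,
\]
and Billingsley's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:digits}]
Outside a discrete set, $(g_1,\dots,g_D)$ locally parametrises a non-degenerate curve, with $c=D-1$. For the lower bound, apply Theorem \ref{th:slice}(ii) to $\mu_1\times\dots\times\mu_D$. For the upper bound, repeat the proof of Theorem \ref{th:slice}(i) with $\phi(x)=-\Theta\sum_i\dk(\Em_l(x_i),\mu_i)$, using that the entropy of a measure is at most the sum of the entropies of its marginals.
\end{proof}

\subsection{A subspace with large slices}

The next construction uses lacunary digits, in the manner of Erd\H os and Volkmann \cite{EV}.

\begin{prop}\label{prop:exc}
There is a totally irrational subspace $V$ of codimension $c$ with the following property. Let $z$ be a periodic point and $\rho_z$ the invariant probability measure on its orbit. Let $\rho\in\M$ with $e(\rho)\ge c$, and let $0<t<1$. Then
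\[
\dim_H\big((z+V)\cap\Gen(t\rho+(1-t)\rho_z)\big)\ge t\,(e(\rho)-c).
\]
\end{prop}

\begin{proof}
For $i\ge1$ let $m_i=(3i)!$, $n_i=(3i+1)!$ and $l_i=(3i+2)!$, and put $l_0=0$. Let $A=\sum_{i\ge1}2^{-l_i}A_i$, where the $A_i$ are $c\times d$ matrices with entries in $\{0,1\}$. If these entries are independent fair bits, the entries of $A$ are independent and non-atomic, hence almost surely algebraically independent over $\Q$. Fix such an $A$. Then $V=L(\R^d)$ is totally irrational, since for each rational $W$ the exceptional matrices form a proper algebraic set defined over $\Q$.

Cut $[n_i,n_{i+1})$ into blocks of $m_i$ consecutive integers. Call the first $\lfloor tm_i\rfloor$ integers of each block \emph{active}, and all other integers \emph{passive}. By Proposition \ref{prop:key}, there are $\eps_m\to0$ such that $\#\K_m(y,\eps_m)\ge2^{m(e(\rho)-c-\eps_m)}$ for all $m$ and $y$.

We choose the digits of $u\in[0,1)^d$ in turn. If $j$ is passive, the digit of rank $j+1$ is $0$. If $[n,n+m)$ is a maximal active interval and $u'$ is the number formed by the first $n$ digits, we pass to $u'+2^{-n-m}k$, with $k$ uniform in $\K_m(2^n(z+Lu'),\eps_m)$. As $m_i=o(n_i)$, Billingsley's lemma shows that the resulting set of $u$ has dimension at least $t(e(\rho)-c)$.

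Let $x=z+Lu$. By \eqref{near}, its empirical measures over the active intervals tend to $\rho$. It remains to show that $T^jx-T^jz\to0$ along the passive $j$, outside a set of density zero.

For $j\in\Z$, let $g(j)$ be the distance from $j$ to the first active integer that is at least $j$. Then $2^ju$ is within $C2^{-g(j)}$ of $\Z^d$. So the distance from $T^jx$ to $T^jz$ is at most
\begin{equation}\label{gap}
C\sum_{r\ge0}2^{-g(j-l_r)}.
\end{equation}
Let $j\in[n_i,n_{i+1})$ be passive, at distance more than $2l_{i-1}$ from every active integer, and outside $[l_i-n_i,l_i+n_i]$. The passive integers excluded in this way have density zero, because $l_{i-1}=o(m_i)$ and $n_i=o(l_i)$. For large $i$ we have the following.
\begin{itemize}[noitemsep]
\item If $r<i$, then $g(j-l_r)\ge l_{i-1}$.
\item If $r=i$, either $j-l_i<-n_i$, or $j-l_i$ lies in $[n_i,n_{i+1})$ and is congruent to $j$ modulo $m_i$. In the second case $g(j-l_i)=g(j)$. In both cases $g(j-l_i)\ge l_{i-1}$.
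\item If $r>i$, then $g(j-l_r)\ge l_r-n_{i+1}\ge l_r/2$.
\end{itemize}
Hence \eqref{gap} is $O(i2^{-l_{i-1}})$, which tends to $0$.
\end{proof}

\section{Prevalent singularity spectrum of traces}\label{sec:prev}

Let $\mathscr B$ be $B^\xi_{\infty,q}$ or $\widetilde B^\xi_{\infty,q}$. Its elements are H\"older continuous with exponent $s=\min(1,s_1)/2$.

\subsection{From capacities to functions}

We reduce Theorem \ref{th:main} to the preceding sections by adding a saturating function, as in \cite{AMS,RS}. Ours has independent random coefficients, and we test it by finite differences along a net of curves. The net argument is in the spirit of \cite{HSY}.

\begin{prop}\label{prop:transfer}
For a prevalent $f\in\mathscr B$, one has $h_{f|M}(x)=\underline h_\xi(x)$ for every $C^\infty$ submanifold $M$ of positive dimension and every $x\in M$.
\end{prop}

\begin{proof}
\underline{Step 1: the lower bound.} Let $f\in\mathscr B$. By \eqref{ratio}, for every small $\eps>0$, the wavelet leader $\sup\{f_\lambda:\lambda\subset3\lambda_j(x)\}$ is at most $C_\eps2^{j\eps}\xi(\lambda_j(x))$. For a H\"older continuous function and $a<N$, a bound $O(2^{-ja})$ on these leaders implies $h_f(x)\ge a$ \cite{Jaf}. Since $\underline h_\xi\le s_2<N$, we get $h_{f|M}(x)\ge h_f(x)\ge\underline h_\xi(x)$.

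\underline{Step 2: a saturating function.} Let $\chi\in C_c^\infty((-1,2)^D)$ equal $1$ on $[0,1]^D$. Let $u_{j,k}$, for $j\ge1$ and $k\in(\Z/2^j\Z)^D$, be independent and uniform in $[-1,1]$. Put
\[
F=\sum_{j\ge1}F_j,\qquad F_j(x)=j^{-2}\sum_{k\in\Z^D}u_{j,k}\,\xi(\lambda_j(2^{-j}k))\,\chi(2^jx-k).
\]
Let $\lambda\in\Lambda_J$. If $j\ge J$, we bound $F_j$ uniformly near $\lambda$. If $j<J$, we use Taylor's formula and the vanishing moments. With \eqref{ratio}, this gives
\[
(F_j)_\lambda\le Cj^{-2}\,2^{-\min(s_1,N-s_2)|j-J|}\,\xi(\lambda).
\]
So $F_j$ has norm $O(j^{-2})$ in $B^\xi_{\infty,1}$, which embeds continuously in $\mathscr B$. Thus $F$ is a continuous function of $(u_{j,k})$ for the product topology, and its law has compact support.

\underline{Step 3: a shy set.} Fix an integer $R\ge N/s$ and let $v=10\sqrt D$. Let $\Gamma_j$ be the set of curves $\gamma(t)=\sum_{i<R}b_it^i$ with $b_i\in2^{-Rj}\Z^D$, $|b_i|\le j$ and $\big||b_1|-v\big|\le1$. Then $\#\Gamma_j\le2^{C_1j}$, with $C_1=C_1(D,R)$. Given rationals $0<a<a'<N$, fix an integer $K>(C_1+1)/(a'-a)$. For $0\le i<K$ put
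\[
\Delta_{j,i}(f,\gamma)=\sum_{r=0}^N(-1)^r\binom Nr f\Big(\gamma\big(2^{-j}(i(N+1)+r)\big)\Big).
\]
Let $\mathcal O_j$ be the closed set of those $f\in\mathscr B$ for which some $\gamma\in\Gamma_j$ satisfies
\[
\xi(\lambda_j(\gamma(0)))\ge2^{-ja}\quad\text{and}\quad|\Delta_{j,i}(f,\gamma)|\le2^{-ja'}\text{ for all }i<K.
\]

Fix $f\in\mathscr B$, a large $j$, and $\gamma\in\Gamma_j$ with $\xi(\lambda_j(\gamma(0)))\ge2^{-ja}$. The $K(N+1)$ sample points are within $C2^{-j}$ of $\gamma(0)$, and more than $3\sqrt D2^{-j}$ apart in $\T^D$. For each $i$, consider the variable $u_{j,k}$ attached to the cube that contains the first sample point of $\Delta_{j,i}$. It affects no other sample point. Its coefficient in $\Delta_{j,i}(f+F,\gamma)$ is at least $C^{-1}j^{-2}2^{-ja}$. Conditioning on all variables except these $K$, and summing over $\gamma$,
\[
\P(f+F\in\mathcal O_j)\le2^{C_1j}\big(Cj^22^{-j(a'-a)}\big)^K.
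\]
This is summable in $j$. By the Borel--Cantelli lemma, the Borel set $\mathcal O=\bigcup_{a,a'}\limsup_j\mathcal O_j$ is shy.

\underline{Step 4: the upper bound.} Suppose that $h_{f|M}(x)>\underline h_\xi(x)$. Choose rationals with $\underline h_\xi(x)<a<a'<\min(N,h_{f|M}(x))$, and a smooth curve $\gamma$ in $M$ with $\gamma(0)=x$ and $|\gamma'(0)|=v$. Differences of order $N$ annihilate polynomials of degree less than $N$, so $\Delta_{j,i}(f,\gamma)=o(2^{-ja'})$.

For large $j$, rounding the Taylor coefficients of $\gamma$ gives $\gamma_j\in\Gamma_j$ with $|\gamma_j-\gamma|=O(2^{-Rj})$ at the sample times. This changes $\Delta_{j,i}$ by $O(2^{-Rsj})=o(2^{-ja'})$. Moreover $\xi(\lambda_j(\gamma_j(0)))$ is comparable to $\xi(\lambda_j(x))$, so it exceeds $2^{-ja}$ infinitely often. Hence $f\in\mathcal O$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $f$ be as in Proposition \ref{prop:transfer}, and $E(h)=\{\underline h_\xi=h\}$. Then $\sigma_f=\sigma_\xi$, and $\sigma_{f|M}(h)=\dim_H(M\cap E(h))$ for all $M$. We may assume that $h\in[h_{\min},h_{\max}]$, since $E(h)$ is empty otherwise.

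\smallskip
(i) By \eqref{formalism}, there is $\rho\in\M$ with $\int\varphi\,d\rho=h$ and $e(\rho)=\sigma_\xi(h)$. Since $\Gen(\rho)\subset E(h)$, Theorem \ref{th:slice}(ii) gives the lower bound.

For $r\in\R$, \eqref{formalism} also gives $P_c(-r\varphi)\le\sup_{h'}(\overline\sigma_c(h')-rh')$. If $x\in E(h)$, then $h$ is a limit point of $S_n\varphi(x)/n$. Proposition \ref{prop:up}, with $\phi=-r\varphi$ and $a=-rh$, yields
\[
\sigma_{f|M}(h)\le\inf_{r\in\R}\ \sup_{h'}\big(\overline\sigma_c(h')+r(h-h')\big)=\overline\sigma_c(h).
\]
The last equality holds because $\overline\sigma_c$ is concave and upper semicontinuous.

\smallskip
(ii) Cover $M$ by countably many graphs $\gamma$ over closed dyadic cubes. For $r\in\Q$ and a subcube $Q$ of generation $n$, let $w_a(Q)=\sup_Q2^{-rS_n\varphi(\gamma+a)}$. By \eqref{gibbs} and \eqref{dist},
\[
\int_{[0,1]^D}\sum_Qw_a(Q)\,da\le C2^{nd}\int_{\T^D}2^{-rS_n\varphi(x)}\,dx=2^{-n(c+\tau(r))+o(n)}.
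\]
By Markov's inequality and the Borel--Cantelli lemma, for almost every $a$ one has $\sum_Qw_a(Q)\le2^{-n(c+\tau(r))+o(n)}$ for all the graphs and all $r\in\Q$. The covering argument of Proposition \ref{prop:up} shows that, for every $h$, the set $(M+a)\cap E(h)$ has dimension at most $rh-\tau(r)-c$, and is empty if this number is negative. Taking the infimum over $r$ gives $\sigma_{f|M+a}\le\underline\sigma_c$. As $M+a$ is non-degenerate, (i) gives equality.

\smallskip
(iii) Take $V$ from Proposition \ref{prop:exc}. By (i), it suffices to prove that $\sup_a\sigma_{f|V+a}(h)\ge\overline\sigma_c(h)$ for $h\notin[h_-,h_+]$. We treat $h<h_-$; the case $h>h_+$ is symmetric. If $h=h_{\min}$, then $\overline\sigma_c(h)=0$, and any $a\in E(h)$ will do.

Otherwise, write $h=t_0h_-+(1-t_0)h_{\min}$ with $0<t_0<1$, so that $\overline\sigma_c(h)=t_0(\sigma_\xi(h_-)-c)$. Take $\rho\in\M$ with $\int\varphi\,d\rho=h_-$ and $e(\rho)=\sigma_\xi(h_-)$. Take a periodic point $z$ with $\int\varphi\,d\rho_z$ close to $h_{\min}$. Then $h=th_-+(1-t)\int\varphi\,d\rho_z$ for some $t$ close to $t_0$, and $\Gen(t\rho+(1-t)\rho_z)\subset E(h)$. By Proposition \ref{prop:exc},
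\[
\sigma_{f|V+z}(h)\ge t\,(\sigma_\xi(h_-)-c).
\]
Letting $\int\varphi\,d\rho_z\to h_{\min}$ completes the proof. \qed

\section{Further investigations}

Outside $[h_-,h_+]$, the spectrum of a trace depends on the submanifold, and Proposition \ref{prop:exc} shows that the binary expansion of a slope can matter. It would be interesting to decide, for an explicit line such as $y=\sqrt2\,x$, whether $\sigma_{f|M}=\underline\sigma_c$ wherever $\sigma_\xi>c$. One may also ask whether this holds for all translates of almost every line.

We have only treated $p=\infty$. For $p<\infty$ a function can concentrate its large wavelet coefficients along a given submanifold, so the statement must change.

Finally, our proofs use the fact that the environment comes from a conformal endomorphism of the torus. For non-linear or non-conformal dynamics, one would first have to identify the objects that replace rational subspaces in \eqref{eq:proj}.

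\end{document}
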